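\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\als{\alpha_{\rm s}}
\def\lQ{\Lambda_{\rm QCD}}
\def\br{{\bf r}}
\def\bp{{\bf p}}
\def\bS{{\bf S}}
\def\bL{{\bf L}}
\def\bw{{\bf w}}
\def\bn{\boldsymbol\nabla}
\def\Ee{{\bf E}^{\rm em}}
\def\Be{{\bf B}^{\rm em}}
\def\cR{{\cal R}}
\def\cE{{\cal E}}
\def\cD{{\cal D}}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\WL}[1]{\langle\!\langle#1\rangle\!\rangle}

\begin{document}
\title{Electric Dipole Transitions in Quarkonium at Relative Order $v^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the description of electric dipole (E1) transitions in potential
non-relativistic QCD (pNRQCD) from relative order $v^2$ to relative order $v^3$.
The electromagnetic operators are matched without expanding in $\als$. The dipole
operator, previously held to be uncorrected, acquires a $1/m^2$ term, which we write
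in terms of Wilson loops and show to be non-zero. For weakly-coupled quarkonia we
obtain the widths at third order (N$^3$LO), for any orbital angular momentum, in terms
of known potentials and a convergent ultrasoft integral. For
$\chi_{bJ}\to\Upsilon\gamma$ and $h_b\to\eta_b\gamma$ we give the $\als^3\ln\als$
correction in closed form.
\end{abstract}
\maketitle

\section{Introduction}
Radiative transitions have been a main tool of quarkonium spectroscopy at the charm
and $B$ factories, and several branching fractions are measured to a few
percent~\cite{reviews}. The strongest lines are the electric dipole (E1) transitions,
which have $\Delta L=\pm1$ and conserve the total spin. Examples are
$\chi_{bJ}\to\Upsilon(1S)\gamma$ and $h_b\to\eta_b\gamma$.

Their relativistic corrections were first studied in potential models~\cite{GOS}.
Model-independent treatments use non-relativistic QCD (NRQCD)~\cite{NRQCD} and
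pNRQCD~\cite{pNRQCD}. Following the analysis of magnetic transitions in~\cite{BJV},
Brambilla, Pietrulewicz and Vairo~\cite{BPV} derived the $S\leftrightarrow P$ widths
at relative order $v^2$. They concluded that the E1 operators receive no corrections
from the momentum-transfer scale. The widths of the lowest $P$-wave bottomonia were
later evaluated at the same order in~\cite{SSV}. We know of no calculation beyond that
order, although the weak-coupling spectrum has long been available at
N$^3$LO~\cite{logs,KP,PPS}. In QED, the radiative correction to the hydrogen
$2p\to1s$ rate is known~\cite{SPC}.

The scales of the problem are the quark mass $m$, the momentum $mv$ and the energy
$mv^2$. The photon energy is $k\sim mv^2$. In this paper we go to relative order $v^3$
and obtain three results.
\begin{itemize}
\item[(1)] The E1 interaction through relative order $v^3$, matched
non-perturbatively, Eq.~\eqref{hgamma}. It contains a non-zero correction to the
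dipole operator, Eqs.~\eqref{xiW} and~\eqref{zeta}, of a type excluded in~\cite{BPV}.
The effect is akin to the non-adiabatic dressing of operators in
molecules~\cite{molecules}.
\item[(2)] A finite N$^3$LO formula for the E1 widths of weakly-coupled quarkonia,
Eqs.~\eqref{U} and~\eqref{N3LO}. This is the order at which perturbative ultrasoft
gluons first contribute.
\item[(3)] The complete $\als^3\ln\als$ term for the lowest $P\to S$ transitions,
Eqs.~\eqref{log}--\eqref{Ch}.
\end{itemize}

Section~\ref{sEFT} introduces the effective theories and Sec.~\ref{sMatch} contains
the matching. The width is derived in Sec.~\ref{sE1}, and its weak-coupling corrections
in Sec.~\ref{sRel}. We collect the results and compare with earlier work in
Sec.~\ref{sRes}, and conclude in Sec.~\ref{sCon}. The appendix gives the Coulomb
matrix elements.

\section{Effective Field Theories}
\label{sEFT}
We consider a quark and an antiquark of pole mass $m$ and charges $\pm ee_Q$, at first
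order in $e$. As in~\cite{BPV,PV}, the matching is done order by order in $1/m$. The
$u$, $d$ and $s$ quarks are taken to be degenerate, so that their couplings to the
photon cancel. In bottomonium the charm quark is integrated out with the hard scale.

For \emph{strongly-coupled} quarkonia we assume that the static ground state is
non-degenerate and has a gap much larger than $mv^2$. Goldstone bosons and
open-flavour thresholds are neglected. We count $r\sim1/p\sim1/(mv)$ and
$V^{(0)}\sim mv^2$ for the static potential. Every other static correlator is counted
as $mv$ to the power of its dimension, with no further suppression. For
\emph{weakly-coupled} quarkonia we take $v\sim\als$ and $\lQ\ll m\als^2$, and drop
power corrections in $\lQ$.

Orders are quoted relative to $ee_Q\,\br\cdot\Ee$. An E1 operator must change the
parity of the internal state. Hence $\Ee$ comes with an even number $j$ of
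centre-of-mass gradients, and $\Be$ with an odd number. At order $1/m^n$ such an
operator is of relative order $v^{n+j}$. Static quarks do not couple to $\Be$, so we
need
\begin{equation}
\Ee:\ \ (j=0,\ n\le3)\ \ {\rm and}\ \ (j=2,\ n\le1)\,;\qquad
\Be:\ \ (j=1,\ n\le2)\,.
\label{classes}
\end{equation}

\subsection{NRQCD}
Let $x_A$, $A=1,\dots,6$, be the components of the positions ${\bf x}_1,{\bf x}_2$,
and let $D_A$ be the corresponding colour-covariant derivatives. We write
$\br={\bf x}_1-{\bf x}_2$, ${\bf R}=({\bf x}_1+{\bf x}_2)/2$ and
$\bS=(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$. Without photons, the Hamiltonian in
the quark-antiquark sector is~\cite{PV}
\begin{equation}
H=H_0+H_1+H_2+\dots\,,\qquad H_1=-\frac{D_AD_A+{\cal B}}{2m}\,,\qquad
{\cal B}=c_F\sum_{a=1,2}\boldsymbol\sigma_a\cdot g{\bf B}_a\,,
\end{equation}
with $H_n\propto1/m^n$. Each gluon field acts in the representation of its source.
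The term $H_2$ is at most linear in the quark momenta.

We remove from the state the straight electromagnetic Wilson line joining the quarks.
This subtracts a total time derivative from the minimal coupling and leaves
\begin{equation}
-H_\gamma^{\rm min}=ee_Q\int_{-1/2}^{1/2}ds\;\br\cdot
\left[\Ee+(\dot{\bf R}+s\dot\br)\times\Be\right]({\bf R}+s\br)\,,\qquad
\dot x_A\equiv i[H,x_A]\,.
\end{equation}
Here and below, products of a velocity with positions or spins are symmetrized. The
formula is then an operator identity through $1/m^2$, because to that order $H$ is at
most quadratic in $D_A$. We expand in $s$ and add the Pauli and spin-orbit couplings,
whose coefficients are $c_F^{\rm em}=1+\kappa$ and $c_S^{\rm em}=1+2\kappa$, with
$\kappa=C_F\als/(2\pi)+\dots$~\cite{Manohar}. The terms of type~\eqref{classes} are
\begin{align}
-\frac{H_\gamma}{ee_Q}={}&\br\cdot\Ee+\frac1{24}\,\br\cdot(\br\cdot\bn)^2\Ee
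-\dot{\bf R}\cdot(\br\times\Be)
-\frac1{12}\,\dot\br\cdot\left[\br\times(\br\cdot\bn)\Be\right]\nonumber\\
&+\frac{c_F^{\rm em}}{2m}\,\bS\cdot(\br\cdot\bn)\Be
+\frac{c_S^{\rm em}}{4m}\,\Ee\cdot(\dot\br\times\bS)\,.
\label{Hgamma}
\end{align}

The electromagnetic Darwin term vanishes for a real photon. Four-quark operators with a
photon start at $1/m^4$. At $1/m^3$, the field $\Ee$ must multiply a polar,
time-reversal even vector of dimension two, and this has to be linear in the
chromoelectric field. Terms of the same form arise from trading $-iD_A$ for
$m\dot x_A$ in the last term of~\eqref{Hgamma}. The static expectation value of
$g{\bf E}$ is $-\bn V^{(0)}\sim m^2v^3$, so all these terms are of relative order
$v^4$.

\subsection{pNRQCD}
The singlet field evolves with a Hamiltonian $h+h_\gamma$. At zero total momentum
${\bf P}$,
\begin{equation}
h=\frac{\bp^2}{m}+V^{(0)}+\delta h\,,\qquad
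\delta h=\frac{V^{(1)}}{m}+\frac{V^{(2)}}{m^2}-\frac{\bp^4}{4m^3}+\dots\,.
\label{h}
\end{equation}
Both $h$ and $h_\gamma$ change under unitary field redefinitions, so they must be
computed in the same basis. We use the basis in which the potentials are the Wilson
loops of~\cite{PV}. We will show that through relative order $v^3$
\begin{align}
-\frac{h_\gamma}{ee_Q}={}&{\bf d}\cdot\Ee+\frac1{24}\,\br\cdot(\br\cdot\bn)^2\Ee
-\frac{\bf P}{2m}\cdot(\br\times\Be)
-\frac1{12}\,{\bf v}\cdot\left[\br\times(\br\cdot\bn)\Be\right]\nonumber\\
&+\frac{c_F^{\rm em}}{2m}\,\bS\cdot(\br\cdot\bn)\Be
+\frac{c_S^{\rm em}}{4m}\,\Ee\cdot({\bf v}\times\bS)\,,
\label{hgamma}
\end{align}
where
\begin{equation}
{\bf v}=i[h,\br]=\frac{2\bp}{m}+\frac{i[V^{(2)},\br]}{m^2}+\dots\,,\qquad
{\bf d}=\br+\frac{\zeta(r)}{m^2}\,\hat\br+{\bf d}^{(3)}\,.
\label{vd}
\end{equation}
The function $\zeta$ is given by~\eqref{xiW}, and the $1/m^3$ operator ${\bf d}^{(3)}$
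by~\eqref{d3}. The result of~\cite{BPV} corresponds to ${\bf v}=2\bp/m$ and
${\bf d}=\br$.

At weak coupling there is also an octet field. It couples to the singlet through
$\br\cdot g{\bf E}$ and to the photon through $ee_Q\,\br\cdot\Ee$. The leading
Hamiltonians are
\begin{equation}
h_s=\frac{\bp^2}{m}+V_s\,,\quad h_o=h_s+\Delta\,,\qquad
V_s=-\frac{C_F\als}{r}\,,\quad\Delta=\frac{C_A\als}{2r}\,,
\end{equation}
with $C_F=4/3$ and $C_A=3$. For a gluon of energy $\omega$ exchanged between two
vertices $gE^l$ and $gE^{l'}$, the sum over states is
\begin{equation}
\delta^{ll'}\,c\int_0^\infty d\omega\,\omega^3\,,\qquad c=\frac{2C_F\als}{3\pi}\,.
\label{c}
\end{equation}

\section{Matching}
\label{sMatch}
Let $\ket0$ be the ground state of $H_0$ at fixed positions, with energy
$E_0=V^{(0)}$. We define $Q=1-\ket0\bra0$ and $\cR=Q/(H_0-E_0)$. We choose $\ket0$
invariant under time reversal of the light fields. Then $\bra0D_A\ket0=\partial_A$.
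Moreover, matrix elements built from $D_A$, $\cR$ and $g{\bf E}$ are real, and those
with one additional $g{\bf B}$ are imaginary.

Letting $D_A$ act on the static states only, we set
\begin{equation}
\ket A=D_A\ket0=\cR\,\cE_A\ket0\,,\qquad\ket\beta=QD_A\ket A\,,\qquad
G_n^{AB}=\bra A\cR^n\ket B\,.
\end{equation}
Here $\cE_A=-[D_A,H_0-E_0]=gE_A+\partial_AE_0$ is the chromoelectric force minus its
mean value. The second expression for $\ket A$ follows by differentiating
$(H_0-E_0)\ket0=0$.

A singlet wave function is mapped to a low-energy NRQCD state by the isometry
\begin{equation}
\Omega=(\ket0+T)(1+T^\dagger T)^{-1/2}\,,\qquad
QH(\ket0+T)=T\bra0H(\ket0+T)\,,\qquad T=QT\,.
\label{Omega}
\end{equation}
It obeys $H\Omega=\Omega h$. This is the construction of Bloch and des
Cloizeaux~\cite{Bloch}, and it is the one that defines the potentials in Sec.~III\,B
of~\cite{PV}. Since $\Omega$ maps eigenstates to eigenstates, the one-photon matching
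condition is
\begin{equation}
h_\gamma=\Omega^\dagger H_\gamma\Omega\,.
\end{equation}

We expand $T=T_1+T_2+\dots$ in $1/m$. At first order Eq.~\eqref{Omega} reads
$H_0T_1-T_1E_0=(2\ket A\partial_A+\ket\beta+Q{\cal B}\ket0)/(2m)$. Because
$\partial_A$ does not commute with $E_0$, the solution is
\begin{equation}
T_1=\frac1m\left[\cR\ket A\,\partial_A+\frac12\cR\ket\beta
+\cR^2\ket A\,(\partial_AE_0)+\frac12\cR\,{\cal B}\ket0\right].
\label{T1}
\end{equation}

\subsection{Matching at ${\cal O}(1/m^0)$ and ${\cal O}(1/m)$}
Any function $\phi$ of positions and spins commutes with $Q$. Expanding the square
roots in $\Omega$ therefore gives
\begin{equation}
\Omega^\dagger\phi\,\Omega=\phi+\frac12\left(T^\dagger[\phi,T]+{\rm h.c.}\right)
+{\cal O}(1/m^4)\,.
\label{master}
\end{equation}
There is no correction at order $1/m$. This fixes the second and fifth terms
of~\eqref{hgamma} to the accuracy required by~\eqref{classes}.

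\subsection{Matching at ${\cal O}(1/m^2)$}
\subsubsection{Velocity-dependent operators}
For a Hermitian operator $O$, let $\bar O=\Omega^\dagger O\Omega$ and
$O_\perp=(1-\Omega\Omega^\dagger)O\Omega$. Then
\begin{equation}
\Omega^\dagger\{O,O'\}\Omega=\{\bar O,\bar O'\}
+\left(O_\perp^\dagger O'_\perp+{\rm h.c.}\right).
\end{equation}
At leading order $(\dot x_A)_\perp=-i\ket A/m$ and $\phi_\perp=[\phi,T_1]$. For a real
function $\phi(x)$ and for the spin we find
\begin{equation}
(\dot x_A)_\perp^\dagger\phi_\perp=-\frac{i}{m^2}\,G_1^{AB}\,\partial_B\phi\,,\qquad
(\dot x_A)_\perp^\dagger\bS_\perp=\frac1{2m^2}\bra A\cR\;i[\bS,{\cal B}]\ket0\,.
\end{equation}
Both expressions are anti-Hermitian, since $G_1^{AB}$ is real and
$\bra A\cR\,g{\bf B}\ket0$ is imaginary. The symmetrized products in~\eqref{Hgamma}
may thus be projected factor by factor.

From $H\Omega=\Omega h$ we have $\Omega^\dagger\dot x_A\Omega=i[h,\bar x_A]$. This
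equals $i[h,x_A]+{\cal O}(1/m^3)$, because the $1/m^2$ term of $\bar x_A$, computed
below, commutes with $E_0$. Hence $\dot\br\to{\bf v}$ and
$\dot{\bf R}\to\partial h/\partial{\bf P}$.

By Poincar\'e invariance, the ${\bf P}$-dependent $1/m^2$ potentials are all
proportional to $V^{(0)}$ or to its derivative~\cite{BGV}. Those quadratic in
${\bf P}$ change ${\bf P}/(2m)$ by a relative amount $v^2$, in an operator that is
already of order $v^2$. The one linear in ${\bf P}$ gives a magnetic operator with
$j=0$, which does not change parity. This establishes the third, fourth and sixth terms
of~\eqref{hgamma}.

\subsubsection{The electric dipole operator}
We insert~\eqref{T1} and $[x_B,T_1]=-\cR\ket B/m$ in~\eqref{master}. The term with
${\cal B}$ is anti-Hermitian and drops out. For a real function $F$, the Hermitian part
of the operator product $\partial_A\circ F$ is $(\partial_AF)/2$. We obtain
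$\bar x_B=x_B+\xi_B/m^2$ with
\begin{align}
\xi_B&=\frac12\,\partial_AG_2^{AB}-\frac12\bra\beta\cR^2\ket B
-G_3^{AB}\,\partial_AE_0\label{xi1}\\
&=\frac12\bra AD_A\cR^2\ket B-G_3^{AB}\,\partial_AE_0\,.\label{xi2}
\end{align}
In terms of the two three-vectors contained in $\xi_B$, the function in~\eqref{vd} is
given by $\zeta\,\hat\br=\boldsymbol\xi_1-\boldsymbol\xi_2$.

To turn this into Wilson loops we use three identities:
\begin{gather}
Q[D_C,\cR^2]Q=\cR^2\cE_C\cR+\cR\,\cE_C\cR^2\,,\qquad
D_A\ket B=D_B\ket A+[D_A,D_B]\ket0\,,\nonumber\\
2\bra A\cR^2D_B\ket A=\partial_BG_2^{AA}-\bra A[D_B,\cR^2]\ket A\,.
\end{gather}
They give
\begin{align}
\bra AD_A\cR^2\ket B={}&\frac12\,\partial_BG_2^{AA}+\bra A\cR^2[D_A,D_B]\ket0
\nonumber\\
&+\bra A[D_A,\cR^2]\ket B-\frac12\bra A[D_B,\cR^2]\ket A\,.
\end{align}
Finally we write $\cR^n=\int_0^\infty d\tau\,\tau^{n-1}Qe^{-(H_0-E_0)\tau}/(n-1)!$.
Let $\WL{\cdots}$ denote the normalized static Wilson loop with insertions at the
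indicated Euclidean times, $O(\tau)=e^{H_0\tau}Oe^{-H_0\tau}$. The result is
\begin{align}
\xi_B={}&\frac1{24}\,\partial_B\!\int_0^\infty\!d\tau\,\tau^3\,
\WL{\cE_A(\tau)\cE_A(0)}
-\frac{\partial_AV^{(0)}}{24}\int_0^\infty\!d\tau\,\tau^4\,\WL{\cE_A(\tau)\cE_B(0)}
\nonumber\\
&+\frac14\int_0^\infty\!d\tau\,\tau^2\,\WL{\cE_A(\tau)\,[D_A,D_B](0)}\nonumber\\
&+\frac18\int_0^\infty\!d\tau\!\int_0^\infty\!d\tau'\,\tau\tau'(\tau+\tau')\,
\WL{\cE_A(\tau)\left[2\,\cE_A(0)\cE_B(-\tau')-\cE_B(0)\cE_A(-\tau')\right]}\,.
\label{xiW}
\end{align}
The commutator $[D_A,D_B]$ is a chromomagnetic insertion when $A$ and $B$ refer to the
same quark, and is zero otherwise.

\subsection{Matching at ${\cal O}(1/m^3)$}
By~\eqref{classes}, only operators with $\Ee$ and no gradient are needed at this order.
Those coming from the spin-orbit coupling are already contained in ${\bf v}\times\bS$.
The remaining one follows from~\eqref{master} and the second order of~\eqref{Omega}:
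\begin{align}
{\bf d}^{(3)}&=\frac12\left(T_1^\dagger[\br,T_2]+T_2^\dagger[\br,T_1]\right)
+{\rm h.c.}\,,\label{d3}\\
T_2&=-\int_0^\infty d\tau\;e^{-H_0\tau}\,Q
\left(H_2\ket0+H_1T_1-T_1\bra0H_1\ket0\right)e^{E_0\tau}\,.\nonumber
\end{align}
Moving a derivative through $e^{-H_0\tau}$ produces a time integral of $gE_A$. Thus
${\bf d}^{(3)}$ is a differential operator whose coefficients are finite sums of Wilson
loops. We leave it in the form~\eqref{d3}. This completes the derivation
of~\eqref{hgamma}.

\subsection{Short distances}
\label{sShort}
For $\lQ\ll\Delta\ll1/r$, each Wilson loop splits into a soft part, from gluon energies
of order $1/r$, and an ultrasoft part, from energies of order $\Delta$.

1. \emph{The soft part of $\zeta$ vanishes at ${\cal O}(\als)$.} In Coulomb gauge and
at order $g$, the state $\ket A$ is created by the transverse field at the position of
one quark. Therefore $\ket\beta\propto\bn\cdot{\bf A}=0$. If $A$ and $B$ refer to the
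same quark, $G_2^{AB}$ does not depend on the positions. Otherwise it is the Fourier
transform of $(\delta^{ij}-\hat q^i\hat q^j)/q^3$, which has no divergence. The last
term of~\eqref{xi1} is of order $g^4$. These statements hold in any number of
dimensions.

2. \emph{The ultrasoft part does not vanish.} At leading order in the multipole
expansion, $\ket0$ has an octet-gluon component with amplitude
${\bf u}\cdot g{\bf E}$, where
\begin{equation}
{\bf u}=\br/y\,,\qquad y=\omega+\Delta\,.
\label{u}
\end{equation}
The derivatives ${\bf D}_{1,2}$ reduce to $\pm\bn_r$, up to corrections of relative
order $r\Delta\sim\als$. Equations~\eqref{c} and~\eqref{xi2} then give
\begin{equation}
\zeta=4c\int_0^\infty d\omega\,\omega^3\,\hat r^j
\left[\frac12\,\partial_iu^l\,\partial_i\!\left(\frac{\partial_ju^l}{y^2}\right)
-\frac{\partial_iu^l\,\partial_ju^l}{y^3}\,\partial_iV_s\right].
\end{equation}
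With $t=\Delta/y$ we have $\partial_iu^l=(\delta^{il}+t\,\hat r^i\hat r^l)/y$,
$r\partial_ry^{-n}=nt\,y^{-n}$ and $r\partial_rt=t^2-t$. The measure
$d\omega\,\omega^3/y^4$ becomes $dt\,(1-t)^3/t$. Hence
\begin{align}
\zeta&=\frac{4c}{r}\int_0^1dt\,(1-t)^3
\left[2+3t+2t^2-\frac{2C_F}{C_A}(1+t)^2\right]\nonumber\\
&=\frac{2C_F\,\als(\Delta)}{45\pi\,r}\left(41-\frac{44\,C_F}{C_A}\right).
\label{zeta}
\end{align}
This is the leading short-distance behaviour of the full Wilson loop~\eqref{xiW}. The
last factor equals $193/9$ in QCD, so $\zeta$ is not identically zero.

\subsection{Concluding remarks}
\label{sRem}
At strong coupling the whole of~\eqref{xiW} is a Wilson coefficient. The term
$\zeta/m^2$ is then of relative order $v^2$ in our counting, or $v^3$ if field
insertions are assumed to cost an extra power of $v$.

At weak coupling only the soft parts are Wilson coefficients, and ultrasoft gluons
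remain dynamical. The soft part of $\zeta$ is ${\cal O}(\als^2)$, while ${\bf d}^{(3)}$
and $V^{(2)}$ are ${\cal O}(\als)$. All three enter~\eqref{hgamma} at relative order
$v^4$. \emph{In the Wilson-loop basis we may therefore set ${\bf d}=\br$ and
${\bf v}=2\bp/m$ at N$^3$LO.} Section~\ref{sRes} shows that this fails in another
common basis.

\section{E1 transitions}
\label{sE1}
Consider $i\to f\gamma$ in the rest frame of $i$. The states have quantum numbers
${}^{2S+1}L_J$ and ${}^{2S+1}L'_{J'}$ with $L'=L\pm1$. For the emitted photon,
$\Ee\propto\boldsymbol\epsilon^*$, $\Be=\hat{\bf k}\times\Ee$ and $\bn\to-i{\bf k}$.

The recoil enters in two places. First, in the third term of~\eqref{hgamma} we have
${\bf P}\to-{\bf k}/2$, which multiplies the leading amplitude by $1+k/(4m)$. In the
width this cancels the phase-space factor $1-k/M_i$ up to ${\cal O}(v^4)$. Second, the
potentials linear in ${\bf P}$ are of order $mv^5$, and admix states of opposite parity
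to $f$ with amplitude $v^3$. These states are reached only by parity-conserving
operators, which are at most of order $v$, so the admixture can be neglected.

We decompose the other terms into irreducible tensors. Those of rank two and three are
of order $v^2$. They do not interfere with the leading amplitude once the polarizations
are summed. The rank-one parts follow from
\begin{equation}
(\boldsymbol\epsilon^*\!\cdot\br)(\hat{\bf k}\cdot\br)^2\to
\frac{r^2}{5}\,\boldsymbol\epsilon^*\!\cdot\br\,,\qquad
(\hat{\bf k}\cdot\br)\,(\hat{\bf k}\times\boldsymbol\epsilon^*)\cdot{\bf a}\to
-\frac12\,\boldsymbol\epsilon^*\!\cdot(\br\times{\bf a})\,,
\end{equation}
with ${\bf a}=\br\times{\bf v}$ or $\bS$. The singlet contribution to the width is thus
\begin{gather}
\Gamma=\frac43\,\frac{\alpha e_Q^2k^3}{2J+1}\sum_{\rm pol}
\left|\bra f{\bf M}\ket i\right|^2\left[1+{\cal O}(v^4)\right],\label{width}\\
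{\bf M}={\bf d}-\frac{k^2r^2}{120}\,\br+\frac{ik}{24}\,\br\times(\br\times{\bf v})
+\frac{ik\,c_F^{\rm em}}{4m}\,\br\times\bS
+\frac{c_S^{\rm em}}{4m}\,{\bf v}\times\bS\,,
\label{M}
\end{gather}
where $\ket i$ and $\ket f$ are eigenstates of $h$.

\section{Corrections to E1 transitions at weak coupling}
\label{sRel}
\subsection{Corrections induced by the E1 operators}
At weak coupling ${\bf v}=2\bp/m$. In the last term of~\eqref{M} we may replace
${\bf v}=i[h,\br]$ by $-ik\br$, with a relative error $v^2$. Using
$[\bL^2,\br]=i(\br\times\bL-\bL\times\br)$ and $[\bL\cdot\bS,\br]=i\,\br\times\bS$, we
find
\begin{equation}
{\bf M}=\br-\frac{k^2r^2}{120}\,\br+\frac{k}{24m}\,[\bL^2,\br]
-\frac{\kappa\,k}{4m}\,[\bL\cdot\bS,\br]\,.
\label{Mweak}
\end{equation}

\subsection{Corrections due to higher-order potentials}
From now on $\ket i$ and $\ket f$ are eigenstates of $\bp^2/m+V^{(0)}$. As
in~\cite{BPV}, we assume that there are no accidental degeneracies; the running of
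$\als$ lifts those of the Coulomb problem. Let $z$ be a component of $\br$ for which
$z_{fi}=\bra fz\ket i$ is real and non-zero. A perturbation $O$ changes $z_{fi}$ by the
relative amount
\begin{equation}
X[O]=\frac{\bra f\,O\,G_f\,z+z\,G_i\,O\,\ket i}{z_{fi}}\,,\qquad
G_a=\sum_{E_n\ne E_a}\frac{\ket n\bra n}{E_a-E_n}\,.
\label{X}
\end{equation}

Since $\delta h\sim mv^4$, first order in $\delta h$ suffices. At N$^3$LO one needs
$V^{(0)}$ at three loops~\cite{static}, $V^{(1)}$ at two loops and $V^{(2)}$ at one
loop. The last two are known in the Wilson-loop basis, and there is no potential of
order $\als/m^3$~\cite{PPS}. The imaginary part of $V^{(2)}$ does not interfere with the
leading amplitude. The potentials are infrared divergent. We regulate them in
$d=3-2\epsilon$ spatial dimensions, with $\overline{\rm MS}$ scale $\nu$.

\subsection{Corrections due to higher Fock states}
One ultrasoft gluon corrects the photon vertex, the normalizations and the two wave
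functions. These are the octet diagrams of~\cite{BPV}. With
$g_a=(h_o-E_a+\omega)^{-1}$, they change $z_{fi}$ by the relative amount
$U_{\rm bare}=c\int d\omega\,\omega^3N(\omega)$, where
\begin{align}
z_{fi}\,N(\omega)={}&\bra fr^jg_f\,z\,g_ir^j\ket i
-\frac{z_{fi}}2\left(\bra ir^jg_i^2r^j\ket i+\bra fr^jg_f^2r^j\ket f\right)\nonumber\\
&-\bra fr^jg_fr^j\,G_f\,z\ket i-\bra fz\,G_i\,r^jg_ir^j\ket i\,.
\label{N}
\end{align}
The integral diverges in the ultraviolet, and we need its divergence in $d$ dimensions.

To find it, we combine all the terms into one expectation value. On two copies of the
Hilbert space define
\begin{equation}
\cD=\begin{pmatrix}h_s-E_f&\lambda z\\ \lambda z&h_s-E_i\end{pmatrix}-\lambda z_{fi}\,,
\qquad
\Psi=\frac1{\sqrt2}\begin{pmatrix}\ket f+\lambda G_fz\ket i\\
\ket i+\lambda G_iz\ket f\end{pmatrix}.
\end{equation}
Direct substitution gives $\cD\Psi={\cal O}(\lambda^2)$. Let $\langle O\rangle'$ be the
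coefficient of $\lambda$ in $\bra\Psi O\ket\Psi$, and let $\cD_o=\cD+\Delta$. Expanding
in $\lambda$, we find
\begin{equation}
N(\omega)=-\left\langle r^j\,(\cD_o+\omega)^{-1}r^j\right\rangle'\,,\qquad
X[O]=\langle O\rangle'\quad\hbox{for $O$ independent of $\lambda$}\,.
\label{dressed}
\end{equation}

Write $\simeq$ for equality of expectation values in $\Psi$ through order $\lambda$. A
factor $\cD$ at either end of an operator may then be dropped. With $\bw=\Delta\,\br$,
the operator $\cD_o\br$ acts on $\Psi$ as ${\bf b}=\bw-2i\bp/m$. It follows that
$r^j\cD_o^nr^j\simeq K_n$, with
\begin{equation}
K_0=r^2\,,\qquad K_1=r^2\Delta+\frac dm\,,\qquad
K_2={\bf b}^\dagger\!\cdot{\bf b}=\bw^2+\frac{2\,\bn\!\cdot\bw}{m}+\frac{4\bp^2}{m^2}\,.
\end{equation}
For $n=3$ we need $b^{j\dagger}(\Delta+\cD)b^j$. Its pieces are
\begin{align}
b^{j\dagger}\Delta\,b^j&=r^2\Delta^3+\frac2m\bn\!\cdot(\Delta\bw)
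+\frac4{m^2}\,p^j\Delta\,p^j\,,\nonumber\\
w^j\cD w^j&\simeq\tfrac12[w^j,[\cD,w^j]]=(\partial_iw^j)^2/m\,,\nonumber\\
p^j\cD p^j&\simeq\tfrac12[p^j,[\cD,p^j]]=\tfrac12\nabla^2V_s\,,\nonumber\\
p^j\cD w^j-w^j\cD p^j&\simeq\{p^j,[\cD,w^j]\}=-\frac im\{p^j,\{p^i,\partial_iw^j\}\}\,.
\end{align}
The photon vertex $\lambda z$ drops out of every line, because it commutes with $\bw$
and $\nabla^2z=0$. Adding the pieces gives
\begin{align}
K\equiv K_3={}&r^2\Delta^3+\frac{2\bn\!\cdot(\Delta\bw)+(\partial_iw^j)^2}{m}\nonumber\\
&+\frac{2\nabla^2V_s+4p^j\Delta\,p^j+2\{p^j,\{p^i,\partial_iw^j\}\}}{m^2}\,.
\label{K}
\end{align}
In three dimensions this reduces to
\begin{equation}
K=r^2\Delta^3+\frac{4\Delta^2}{m}
+\frac{2}{m^2}\left[\{\bp^2,\Delta\}+\frac{4\Delta\,\bL^2}{r^2}
+\nabla^2(V_s-\Delta)\right].
\label{K3}
\end{equation}

The $d$-dimensional version of $-\int d\omega\,\omega^3/(x+\omega)$, including the
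angular average, is $x^3[1/(2\epsilon)+5/6+\ln(\nu/2x)]$~\cite{KP}.
By~\eqref{dressed}, $U_{\rm bare}=c\,X[K]/(2\epsilon)+U$. For the finite part we use
\[
\ln\frac{\nu}{2x}=\int_0^\infty d\omega
\left[\frac1{\omega+x}-\frac1{\omega+\nu/2}\right],\qquad
\frac{x^3}{\omega+x}=\omega^2-\omega x+x^2-\frac{\omega^3}{\omega+x}\,,
\]
and obtain
\begin{equation}
U=c\left\{\frac56X[K]+\int_0^\infty\!d\omega\left[\omega^3N(\omega)+\omega^2X[K_0]
-\omega X[K_1]+X[K_2]-\frac{X[K]}{\omega+\nu/2}\right]\right\}.
\label{U}
\end{equation}

Everything in~\eqref{U} is evaluated in three dimensions with Coulomb states. The
integrand is regular at finite $\omega$, because $h_o-E_a>0$. It equals
$\langle b^{j\dagger}\cD_o[(\omega+\cD_o)^{-1}-(\omega+\nu/2)^{-1}]\,b^j\rangle'$.
The function ${\bf b}\Psi$ is bounded, with at worst a direction-dependent limit at
$r=0$, so its Fourier transform falls like $p^{-3}$. The integrand therefore falls like
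$\omega^{-3/2}$, as for the ordinary Bethe logarithm, and the integral converges.

\subsection{Cancellation of the divergences}
It remains to show that the bare Wilson-loop potentials have the infrared pole
$-cK/(2\epsilon)$. Through $1/m^2$, Eq.~\eqref{Omega} gives
$h=E_0+\bra0H_1+H_2\ket0+\frac12(\bra0H_1T_1+{\rm h.c.})$. With~\eqref{T1}
and~\eqref{u}, its ultrasoft part is $c\int d\omega\,\omega^3\,W$, where
\begin{align}
W={}&-\frac{r^2}{y}+\frac{(\partial_iu^l)^2}{m}
-\frac1{m^2}\Bigg[4p^i\,\frac{\partial_iu^l\partial_ju^l}{y}\,p^j
-2\,\partial_i\!\left(\frac{\partial_iu^l\,\nabla^2u^l}{y}\right)
+\frac{(\nabla^2u^l)^2}{y}\nonumber\\
&-2\,\partial_i\!\left(\frac{\partial_iu^l\partial_ju^l}{y^2}\,\partial_jV_s\right)
+\frac{2\,\nabla^2u^l\,\partial_ju^l}{y^2}\,\partial_jV_s\Bigg].
\end{align}
We insert ${\bf u}=\br/\omega-\bw/\omega^2+\Delta\bw/\omega^3-\dots$. The coefficient of
$\omega^{-4}$ in $W$ is
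\begin{equation}
r^2\Delta^3+\frac{2\bn\!\cdot(\Delta\bw)+(\partial_iw^j)^2}{m}
+\frac{4p^j\Delta\,p^j+8p^i(\partial_iw^j)p^j-2\nabla^2\bn\!\cdot\bw+2\nabla^2V_s}{m^2}\,.
\end{equation}
This is exactly $K$, since
$\{p^j,\{p^i,\partial_iw^j\}\}=4p^i(\partial_iw^j)p^j-\nabla^2\bn\!\cdot\bw$.

The ultrasoft part of the Wilson loops thus has the ultraviolet pole $cK/(2\epsilon)$.
The full Wilson loops do not depend on the separation of scales, so their soft part has
the opposite pole. We define the renormalized potential by adding $cK/(2\epsilon)$ to
the bare one, with $K$ kept in $d$ dimensions. Then
\begin{equation}
\nu\frac{dh}{d\nu}=-cK\,,\qquad\nu\frac{dU}{d\nu}=c\,X[K]\,,
\label{RG}
\end{equation}
and the amplitude is finite and independent of $\nu$. The renormalization of these
potentials is known from the spectrum~\cite{PPS}. The new statement is that it also
renormalizes the E1 amplitude, with no counterterm for the photon vertex.

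\section{Results and comparison with the literature}
\label{sRes}
For strongly-coupled quarkonia, the width through relative order $v^3$ is given
by~\eqref{width} and~\eqref{M}, together with~\eqref{vd}, \eqref{xiW} and~\eqref{d3}.

For weakly-coupled quarkonia, let $I_N=\int_0^\infty dr\,r^NR_fR_i$, where $R_i$ and
$R_f$ are the radial functions in the renormalized three-loop static potential.
Combining~\eqref{Mweak}, \eqref{X} and~\eqref{U}, we obtain the N$^3$LO width
\begin{align}
\Gamma=\Gamma^{(0)}\Bigg\{1&+2X[\delta h]+2U-\frac{k^2}{60}\,\frac{I_5}{I_3}
+\frac{k}{12m}\left[L'(L'+1)-L(L+1)\right]\nonumber\\
&+\frac{C_F\als}{4\pi}\,\frac{k}{m}
\left(\langle\bL\cdot\bS\rangle_i-\langle\bL\cdot\bS\rangle_f\right)
+{\cal O}(v^4)\Bigg\}\,,
\label{N3LO}
\end{align}
where
\begin{equation}
\Gamma^{(0)}=\frac43\,\alpha e_Q^2k^3I_3^2\,(2J'+1)\max(L,L')
\begin{Bmatrix}J&1&J'\\L'&S&L\end{Bmatrix}^2 .
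\end{equation}
The term $U$ is spin independent. It cancels in ratios of $\Gamma/k^3$ between members
of the same two multiplets. For $S\leftrightarrow P$ transitions, the terms
of~\eqref{N3LO} that depend explicitly on $k$ agree with~\cite{BPV}.

The logarithm can be computed explicitly. For $\nu\sim m\als^2$ there is no large
logarithm in $U$, and by~\eqref{RG} the potential contains $cK\ln(1/\als)$. The other
logarithms come from the NRQCD coefficients in the tree-level matching. By
Eqs.~(11)--(14) of~\cite{logs}, they add to $V^{(2)}$ the term
\begin{equation}
\frac{C_F\als^2}{\pi}\ln\frac1\als
\left[\frac\pi3\left(2C_F+17C_A-7C_A\bS^2\right)\delta^3(\br)
-\frac{C_A}{r^3}\left(\bL\cdot\bS+\frac{S_{12}}4\right)\right],
\label{hard}
\end{equation}
where $S_{12}=3(\hat\br\cdot\boldsymbol\sigma_1)(\hat\br\cdot\boldsymbol\sigma_2)
-\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$.

Consider the transition from the lowest $P$ wave to the ground state. Let
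$a=2/(mC_F\als)$ and $\als=\als(1/a)$, and let $k$ be the physical photon energy. The
matrix elements in the appendix give
\begin{equation}
\Gamma\big|_{\als^3\ln\als}=\frac{2^{17}}{3^{11}}\,\alpha e_Q^2k^3a^2\;
\frac{2\als^3}{\pi}\,\left(C_{\rm us}+C_{\rm h}\right)\ln\frac1\als\,.
\label{log}
\end{equation}
The factor in front of $2\als^3/\pi$ is the leading-order width. With $\ell_S=\ln(4/3)$
and $\ell_P=\ln(3/2)$,
\begin{align}
C_{\rm us}={}&\frac{C_A^3}{12}
+C_A^2C_F\left(\frac{41}{27}+\frac23\ell_S-\frac29\ell_P\right)
+C_AC_F^2\left(\frac{223}{54}+2\ell_S-\frac89\ell_P\right)\nonumber\\
&+C_F^3\left(\frac{131}{36}+\frac43\ell_S\right),\label{Cus}\\
C_{\rm h}={}&\frac{C_F^2}{24}\left[2C_F+17C_A-7C_AS(S+1)\right]
\left(\frac{131}{24}+2\ell_S\right)\nonumber\\
&+\frac{C_AC_F^2}{2}\left[\langle\bL\cdot\bS\rangle
\left(\frac{19}{144}+\frac{\ell_P}6\right)
+\frac{\langle S_{12}\rangle}{4}\left(\frac14+\frac{\ell_P}6\right)\right].\label{Ch}
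\end{align}
In QCD $C_{\rm us}=54.40$, and the total coefficients are
\begin{center}
\begin{tabular}{c|cccc}
initial state & $\ {}^1P_1\ (h_b)\ $ & $\ {}^3P_0\ (\chi_{b0})\ $ &
$\ {}^3P_1\ (\chi_{b1})\ $ & $\ {}^3P_2\ (\chi_{b2})\ $\\ \hline
$\langle\bL\cdot\bS\rangle$ & $0$ & $-2$ & $-1$ & $1$\\
$\langle S_{12}\rangle$ & $0$ & $-4$ & $2$ & $-2/5$\\
$C_{\rm us}+C_{\rm h}$ & $78.38$ & $57.70$ & $59.50$ & $60.06$
\end{tabular}
\end{center}

We now compare with the exact matching ${\bf d}=\br$ of~\cite{BPV}. Our result confirms
it through order $1/m$ at any coupling, and through N$^3$LO at weak coupling, both in
the Wilson-loop basis. It needs two amendments.

1. The operator $\br\cdot\Ee/(m^2r^2)$ is generated, as~\eqref{zeta} shows.
Reference~\cite{BPV} treats as reducible the diagrams in which the photon is emitted
between two kinetic-energy insertions. There the gluonic state is excited, and $\br$
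commutes with neither insertion. Equation~\eqref{master} keeps the resulting
commutators. One can restore ${\bf d}=\br$ at order $1/m^2$ by taking
$\br+\zeta\hat\br/m^2$ as the coordinate. This adds $-\zeta\,dV^{(0)}/dr$ to $V^{(2)}$
and changes the $1/m^3$ potential, so the potentials are no longer those of~\cite{PV}.

2. At weak coupling the basis matters at N$^3$LO. With ${\bf F}=ee_Q\Ee$ one has
\begin{equation}
i\left[h_s-{\bf F}\cdot\br\,,\{w^j,p^j\}\right]
=\frac1m\{p^j,\{p^i,\partial_iw^j\}\}-2\,\bw\cdot(\bn V_s-{\bf F})\,.
\label{basis}
\end{equation}
A unitary transformation thus replaces the last term of~\eqref{K} by
$4\bw\cdot(\bn V_s-{\bf F})/m$. The part without ${\bf F}$ then reproduces all the
ultrasoft logarithms in Eqs.~(7)--(11) of~\cite{logs}, which checks~\eqref{K}. The part
with ${\bf F}$ shows that those potentials must be used together with
\begin{equation}
{\bf d}=\br\left[1-\frac{4C_FC_A\als^2}{3\pi\,mr}\,\ln(\nu r)+\dots\right].
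\end{equation}
Setting ${\bf d}=\br$ in that basis would miss a term $C_AC_F^2/4$ of $C_{\rm us}$.

\section{Conclusions and Outlook}
\label{sCon}
We have matched the E1 interaction of pNRQCD through relative order $v^3$ without
expanding in the strong coupling. Compared with~\cite{BPV}, the free velocity is
replaced by $i[h,\br]$, and the dipole operator is dressed by virtual gluonic
excitations. At weak coupling we have obtained the finite N$^3$LO width~\eqref{N3LO}
for any $L$, and its logarithmic term for the lowest $P\to S$ transitions in closed form.

We have not evaluated the non-logarithmic N$^3$LO terms numerically. This is needed
before a comparison with data, because the coefficients in~\eqref{log} are large: for
$\als\approx0.3$ the logarithm alone is comparable to the leading Coulombic width. At
strong coupling, Eq.~\eqref{xiW} calls for a lattice calculation. Wave functions of the
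same accuracy as~\eqref{hgamma} also require potentials beyond $1/m^2$, which
follow from~\eqref{Omega} but are not worked out here. Finally, if the charm mass is
counted as $m_bv$, the ${\cal O}(\als^3)$ charm-loop coupling of the photon identified
in~\cite{BPV} has to be added.

\appendix
\section{Coulomb matrix elements}
We measure lengths in units of $a$ and energies in units of $1/(ma^2)$, so that
$h_s=\bp^2-2/r$. The reduced radial functions are $\chi_S\propto re^{-r}$, with $E=-1$,
and $\chi_P\propto r^2e^{-r/2}$, with $E=-1/4$. A central perturbation $O$ changes
$\chi$ by $\chi\,(s-\langle s\rangle)$, where
\begin{equation}
s''+2\,\frac{\chi'}{\chi}\,s'=O-\langle O\rangle\,,\qquad
2\,\frac{\chi_S'}{\chi_S}=\frac2r-2\,,\qquad2\,\frac{\chi_P'}{\chi_P}=\frac4r-1\,.
\end{equation}
Let $\langle\cdot\rangle_T$ be the average with the weight $r^4e^{-3r/2}$ of the dipole
integral. Then $X=\delta_Ss_S+\delta_Ps_P$, where
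$\delta_{S,P}\,s=\langle s\rangle_T-\langle s\rangle_{S,P}$. Elementary integrals give
\begin{equation}
\delta_S\left(r,\ \frac1r,\ \ln r\right)
=\left(\frac{11}6,\ -\frac58,\ \frac7{12}+\ell_S\right),\qquad
\delta_P\left(r,\ \frac1r,\ \ln r\right)=\left(-\frac53,\ \frac18,\ -\ell_P\right).
\end{equation}
The solutions below can be verified by substitution, using
$\nabla^2(1/r)=-4\pi\delta^3(\br)$.
\begin{center}
\begin{tabular}{c|c|c|c}
$O$ & $s_S$ & $s_P$ & $X[O]$\\ \hline
$1/r$ & $r/2$ & $r/4$ & $1/2$\\
$1/r^2$ & $\ln r+r$ & $\frac13\ln r+\frac1{12}r$ &
$\frac{41}{18}+\ell_S-\frac13\ell_P$\\
$4\pi\delta^3(\br)$ & $\ -1/r+2\ln r+2r\ $ & $0$ & $\frac{131}{24}+2\ell_S$\\
$\bL^2/r^3$ & $0$ & $\ -1/r+\frac13\ln r+\frac1{12}r\ $ &
$-\frac{19}{72}-\frac13\ell_P$
\end{tabular}
\end{center}

Next, $\{\bp^2,1/r\}=\{h_s-E,1/r\}+2E/r+4/r^2$, and the first term gives $s=-1/r$.
The spin-orbit term follows from the last row of the table. Hence
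\begin{equation}
X[\{\bp^2,1/r\}]=\frac{575}{72}+4\ell_S-\frac43\ell_P\,,\qquad
X[\bL\cdot\bS/r^3]=-\langle\bL\cdot\bS\rangle
\left(\frac{19}{144}+\frac{\ell_P}6\right).
\end{equation}

The operator $S_{12}/r^3$ corrects the $P$ wave in the same way. It also adds to the
ground state a $D$ wave $\chi_D\,S_{12}$, where
\begin{equation}
\left(-\partial_r^2+\frac6{r^2}-\frac2r+1\right)\chi_D=-\frac{\chi_S}{r^3}\,,\qquad
\chi_D=-\left(\frac1{6r}+\frac1{18}\right)\chi_S\,.
\end{equation}
Since $S_{12}$ commutes with $\br$, the angular factor is its expectation value in the
$P$ state. With $\langle1/r\rangle_T=3/8$, the $D$ wave contributes
$-17\langle S_{12}\rangle/144$. The $F$-wave admixture to the initial state does not
couple to the $S$ wave. Therefore
\begin{equation}
X[S_{12}/r^3]=-\langle S_{12}\rangle\left(\frac14+\frac{\ell_P}{6}\right).
\end{equation}

In the present units, Eq.~\eqref{K3} becomes
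\begin{equation}
\frac{\pi\,cK}{\als^3}=\frac{C_A^3}{6r}+\frac{2C_A^2C_F}{3r^2}
+\frac{C_AC_F^2}3\left[\left\{\bp^2,\frac1r\right\}+\frac{4\bL^2}{r^3}
+4\pi\delta^3(\br)\right]+\frac{2C_F^3}3\,4\pi\delta^3(\br)\,,
\end{equation}
and the factor $C_F\als/m^2$ of the $1/m^2$ potentials becomes $C_F^2\als^2/2$.
Inserting the values of $X$ in this expression and in~\eqref{hard} gives~\eqref{Cus}
and~\eqref{Ch}.

There are two checks. First, the perturbation
$\frac i2[h_s,\{\hat r^j,p^j\}]=2\bL^2/r^3+4\pi\delta^3(\br)-2/r^2$ only shifts $\br$ by
$\hat\br$, so its $X$ must equal $\langle1/r\rangle_T=3/8$. The table gives
$-\frac{19}{36}+\frac{131}{24}-\frac{41}9=\frac38$, and the logarithms cancel.

Second, in hydrogen the logarithmic Lamb-shift potential is $\frac23\,4\pi\delta^3(\br)$
times $(\alpha/\pi)(Z\alpha)^2\ln(Z\alpha)^{-2}$. The perturbation $4\pi\delta^3(\br)$
changes $k^3$ by the relative amount $-16$. The correction to the $2p\to1s$ rate then
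has the coefficient
$\frac23\left(2X[4\pi\delta^3]-16\right)=\frac83\ln\frac43-\frac{61}{18}$, which is the
known value~\cite{SPC}.

\end{document}
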